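\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\HH{{\rm H}}
\def\FP{{\rm FP}}
\def\rst{{\rm rist}}
\def\Aut{{\rm Aut}}
\def\cores{{\rm cor}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title{\Large\bf On homological finiteness conditions in branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finiteness of the cohomology of a branch group forces the
vanishing of restriction maps to its rigid stabilizers. It follows that a
regular branch group with no torsion-free subgroup of finite index cannot have
type $\FP_\infty$. We also prove that a finitely presented branch group is just
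infinite if it induces a group of odd order on each layer of its tree.
\end{abstract}

\section{Introduction}
One of the basic problems about branch groups is to decide which finiteness
conditions they can satisfy. It was suggested in \cite{handbook} that no branch
group is finitely presented. The evidence comes from contracting groups: the
Schur multiplier of the first Grigorchuk group is infinite \cite{multiplier},
presentations and multipliers of contracting regular branch groups are studied
in \cite{endo}, and finitely presented covers of contracting groups in
\cite{covers,dimension}. Here we consider the homological form of the problem,
which asks whether a branch group can have type $\FP_\infty$. We make no
assumption of contraction. We obtain a negative answer for all regular branch
groups that are not virtually torsion-free, and for a wider class of groups
that need not be self-similar. We do not settle the problem in general; the
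cases that remain are described at the end of this section.

Throughout, $T$ is a rooted tree in which every vertex of the layer $L_k$ (the
set of vertices at distance $k$ from the root) has $m_k$ children, where
$2\leq m_k<\infty$. The subtree with root $v$ is denoted by $T_v$. Let
$G\leq\Aut(T)$. We write $G_v$ for the stabilizer of $v$, and $G^v$ for the
group of automorphisms of $T_v$ induced by $G_v$. The {\em rigid stabilizer}
$\rst_G(v)$ consists of the elements of $G$ with support in $T_v$; we regard it
both as a subgroup of $G$ and as a normal subgroup of $G^v$. The rigid
stabilizers of the vertices in $L_k$ generate their direct product, which is
denoted by $\rst_G(k)$. We call $G$ a {\em branch group} if for each $k$ it is
transitive on $L_k$ and $\rst_G(k)$ has finite index in $G$. In this case
$\rst_G(v)$ has finite index in $G^v$ for each $v$.

If $m_k=d$ for all $k$, then each $T_v$ is identified with $T$, and for
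$g\in\Aut(T)$ we write $v*g$ for the automorphism that acts as $g$ on $T_v$ and
has support in $T_v$. The group $G$ is {\em weakly regular branch} over a
non-trivial normal subgroup $K$ if it is transitive on all layers, and
$G^v\leq G$ and $v*K\leq K$ for all $v$. It is {\em regular branch} over $K$ if
in addition $|G:K|$ is finite.

A group has {\em type} $\FP_m$ if its trivial module $\ZZ$ has a projective
resolution that is finitely generated in degrees at most $m$, and type
$\FP_\infty$ if this holds for all $m$. Finitely presented groups have type
$\FP_2$. If $G$ has type $\FP_m$ then so does every subgroup $H$ of finite
index, and $\HH^n(H,F)$ is finite-dimensional for all fields $F$ and all
$n\leq m$; see \cite[Chapter VIII]{brown}.

Our main theorem applies to all branch groups, and indeed to all groups that
are transitive on the layers.

\begin{thm}\label{main}
Let $G\leq\Aut(T)$ be transitive on each layer, let $H$ be a subgroup of finite
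index in $G$, let $F$ be a prime field and let $n\geq1$. Suppose that one of
the following holds\/$:$
\begin{enumerate}
\item[\rm(i)] $n$ is even, or $F=\FF_2;$
\item[\rm(ii)] $H$ induces a group of odd order on each layer.
\end{enumerate}
If $\HH^{2n}(H,F)$ is finite-dimensional, then the restriction map
$$\HH^n(H^v,F)\longrightarrow \HH^n(\rst_H(v),F)$$
is zero for all but finitely many vertices $v$.
\end{thm}

The proof produces one class of degree $2n$ for each layer on which the
conclusion fails, using pairs of vertices with a common parent. The use of
orbits on pairs to obstruct finiteness properties is familiar from the work of
Cornulier \cite{cornulier} and of Bartholdi, Cornulier and Kochloukova
\cite{wreath} on permutational wreath products. A branch group need not split
as a wreath product, and the groups $H^v$ take the place of the base factors.

In Section \ref{torsion} we combine Theorem \ref{main} with Chern classes to
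prove the following result.

\begin{thm}\label{uniform}
Let $G$ be a branch group on $T$, and suppose that there are integers $c$, $d$
such that $m_k\leq d$ for all $k$ and $|G^v:\rst_G(v)|\leq c$ for all $v$. If
$G$ has type $\FP_{4cd}$, then $G$ is virtually torsion-free.
\end{thm}

If $G$ is regular branch over $K$ then $K\leq\rst_G(v)\leq G^v\leq G$, and we
may take $c=|G:K|$. Thus {\em every regular branch group of type $\FP_\infty$
is virtually torsion-free}; in particular, no periodic regular branch group has
this type. The same method shows that no subgroup of $\Aut(T)$ containing the
first Grigorchuk group or a Gupta--Sidki group, in its usual action, has type
$\FP_\infty$ (Corollary \ref{over}). The action matters here, since these
groups can be embedded as abstract groups in a group of type ${\rm F}_\infty$
by \cite{universal}.

In Section \ref{rational} we turn to rational coefficients, for which neither
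torsion nor any uniformity is needed.

\begin{thm}\label{odd}
Let $G$ be a branch group that induces a group of odd order on each layer. If
$G$ has type $\FP_{2n}$, then $\HH^j(H,\QQ)=0$ for all subgroups $H$ of finite
index and all $j$ with $1\leq j\leq n$. In particular, if $G$ is finitely
presented then it is just infinite.
\end{thm}

The hypothesis on the layers holds for all groups of $p$-adic automorphisms
with $p$ an odd prime.

These results leave open the question whether type $\FP_\infty$ is possible for
a virtually torsion-free branch group, or for a branch group in which the
numbers $m_k$ or the indices $|G^v:\rst_G(v)|$ are unbounded. We finish with
two further restrictions that apply to virtually torsion-free regular branch
groups.

\section{Preliminaries and proof of Theorem \ref{main}}

\noindent{\bf Notation.} \ Groups act on the left, and all coefficient modules
are trivial. The evaluation of a cohomology class $y$ on a homology class $z$
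is written $\langle y,z\rangle$; over a field, this identifies cohomology with
the dual of homology. Distinct vertices with the same parent are called {\em
siblings}. \medskip

We start with an observation of Garrido and Wilson \cite[Remark 2.1]{GW}.

\begin{rem}\label{orbits}
Let $G$ be transitive on each layer and let $H$ have finite index in $G$. The
map that sends each vertex to its parent induces a surjection from the set of
$H$-orbits in $L_{k+1}$ to the set of $H$-orbits in $L_k$. No layer has more
than $|G:H|$ orbits, and so this surjection is a bijection for all large $k$.
Therefore, on all sufficiently deep layers, siblings belong to the same
$H$-orbit.
\end{rem}

We need two ways of passing from a subgroup $E$ of finite index in a group $D$
to $D$ itself. Let $S\triangleleft D$ with $S\leq E$, and let $t$ run through a
left transversal to $E$ in $D$. The corestriction (or transfer) satisfies
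$$\cores_E^D(y)|_S=\sum_t t\cdot(y|_S);\eqno(1)$$
see \cite[Chapter III, \S9]{brown}. The norm $N_E^D$ of Evens \cite{evens} is
defined on classes of even degree, and on all classes if the coefficient field
is $\FF_2$. It multiplies degrees by $|D:E|$ and satisfies
$$N_E^D(y)|_S=\prod_t t\cdot(y|_S).\eqno(2)$$
The norm is also defined on inhomogeneous sums of classes of even degree, and
(2) remains true for them.

\medskip
\noindent{\bf Definition.} Let $H\leq\Aut(T)$. A vertex $v$ is {\em visible}
for $H$ in degree $n$ over $F$ if the restriction map
$\HH^n(H^v,F)\to\HH^n(\rst_H(v),F)$ is not zero. \medskip

The next lemma contains the construction on which everything else depends.

\begin{lem}\label{pair}
Let $H\leq\Aut(T)$, and let $F$ and $n\geq1$ satisfy {\rm(i)} or {\rm(ii)} of
Theorem {\rm\ref{main}}. Suppose that $v\in L_k$ is visible for $H$ in degree
$n$ over $F$ and has a sibling $v'$ in its $H$-orbit. Then there are classes
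$q\in\HH^{2n}(H,F)$ and $\zeta\in\HH_{2n}(H,F)$ with the following
properties\/$:$
\begin{enumerate}
\item[\rm(a)] $\langle q,\zeta\rangle\neq0;$
\item[\rm(b)] $q$ restricts to zero on $\rst_H(u)$ for every $u\in L_k;$
\item[\rm(c)] $\zeta$ lies in the image of $\HH_{2n}(\rst_H(w),F)$, where $w$
is the parent of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $y\in\HH^n(H^v,F)$ and $z\in\HH_n(\rst_H(v),F)$ such that $y$ takes the
value $1$ on the image of $z$. Let $y_v\in\HH^n(H_v,F)$ be the inflation of
$y$. For each vertex $u=hv$ in the orbit $X$ of $v$, put
$y_u=h\cdot y_v\in\HH^n(H_u,F)$. Inner automorphisms act trivially on
cohomology, so that $y_u$ does not depend on the choice of $h$. Since $y_u$ is
inflated from $H^u$, on which $\rst_H(u')$ acts trivially for $u'\neq u$ in
$L_k$, we have
$$y_u|_{\rst_H(u')}=0\quad\hbox{for all }u\in X\hbox{ and }
u'\in L_k\setminus\{u\}.\eqno(3)$$

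Let $S$ be the kernel of the action of $H$ on $L_k$; it contains $\rst_H(k)$.
Let $\Pi$ be the $H$-orbit of the unordered pair $\{v,v'\}$. We claim that
there is a class $q\in\HH^{2n}(H,F)$ such that
$$q|_S=\sum_{\{u,u'\}\in\Pi}\pm\,(y_u|_S)\cup(y_{u'}|_S).\eqno(4)$$
Put $E=H_v\cap H_{v'}$, and let $D$ be the stabilizer of the set $\{v,v'\}$.
We denote the restrictions of $y_v$, $y_{v'}$ to $E$ by the same symbols.

If $D=E$, take $q=\cores_E^H(y_v\cup y_{v'})$. The cosets of $E$ correspond
bijectively to the members of $\Pi$, and (4) follows from (1). This deals with
case (ii), since a group of odd order cannot interchange two points. Suppose
that $|D:E|=2$, so that (i) holds. If $F\neq\FF_2$ then $n$ is even and the
classes $y_u$ commute. Each member of $\Pi$ now occurs twice in (1), with the
same sign, and we take $q=\frac12\cores_E^H(y_v\cup y_{v'})$. If $F=\FF_2$,
then by (2) the class $N_E^D(y_v)$ restricts to $y_v\cup y_{v'}$ on $E$, and we
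take $q=\cores_D^H\bigl(N_E^D(y_v)\bigr)$. The cosets of $D$ correspond to the
members of $\Pi$, and (1) again gives (4). Our claim follows.

Each term in (4) involves two distinct vertices. By (3), at least one of its
factors vanishes on any given subgroup $\rst_H(u)$ with $u\in L_k$. This proves
(b).

Choose $h\in H$ with $hv=v'$, and let $z'\in\HH_n(\rst_H(v'),F)$ be the image
of $z$ under conjugation by $h$; thus $y_{v'}$ takes the value $1$ on $z'$. Put
$P=\rst_H(v)\times\rst_H(v')$, and let $\zeta$ be the image in $\HH_{2n}(H,F)$
of the cross product $z\times z'\in\HH_{2n}(P,F)$. Since $P\leq\rst_H(w)$,
assertion (c) holds. If $u\notin\{v,v'\}$ then $P$ acts trivially on $T_u$, so
that $y_u|_P=0$. Moreover $y_v|_P$ and $y_{v'}|_P$ are inflated from the first
and second factors of $P$ respectively. Hence (4) gives
$$q|_P=\pm\,(y_v|_{\rst_H(v)})\times(y_{v'}|_{\rst_H(v')}),$$
and $\langle q,\zeta\rangle=\pm1$.
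\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Suppose that infinitely many vertices are visible for $H$ in degree $n$ over
$F$. The layers are finite, and so by Remark \ref{orbits} there is an infinite
set $I$ of positive integers such that, for each $k\in I$, the layer $L_k$
contains a visible vertex having a sibling in its orbit. Let $q_k$ and
$\zeta_k$ be the classes supplied by Lemma \ref{pair}.

Let $k,l\in I$ with $k<l$. By (c), the class $\zeta_l$ comes from $\rst_H(w)$
for some $w\in L_{l-1}$. Since $l-1\geq k$ we have $\rst_H(w)\leq\rst_H(u)$ for
some $u\in L_k$, and therefore $\langle q_k,\zeta_l\rangle=0$ by (b). On the
other hand $\langle q_l,\zeta_l\rangle\neq0$ by (a). Thus the matrix with
entries $\langle q_k,\zeta_l\rangle$ is triangular with non-zero diagonal, and
the classes $q_k$ are linearly independent. This contradicts the hypothesis on
$\HH^{2n}(H,F)$.
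\end{proof}

\section{An application: elements of finite order}\label{torsion}

To apply Theorem \ref{main} we need classes on $G^v$ that survive restriction
to $\rst_G(v)$. Elements of finite order provide them, through the standard
calculation of the Chern classes of a permutation representation.

\begin{lem}\label{chern}
Let a group $A$ act on a finite set $\Omega$. Suppose that $g\in A$ has prime
order $p$ and has exactly $m\geq1$ orbits of length $p$ on $\Omega$. Then there
is a class in $\HH^{2(p-1)m}(A,\FF_p)$ whose restriction to $\langle g\rangle$
is not zero.
\end{lem}

\begin{proof}
Let $\chi$ be a faithful linear character of $\langle g\rangle$, and let
$x\in\HH^2(\langle g\rangle,\FF_p)$ be the reduction modulo $p$ of its first
Chern class. No power of $x$ is zero. As a representation of
$\langle g\rangle$, the permutation module $\CC\Omega$ is the sum of a trivial
representation and $m$ copies of $1\oplus\chi\oplus\cdots\oplus\chi^{p-1}$. Its
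total Chern class modulo $p$ is therefore
$$\prod_{i=0}^{p-1}(1+ix)^m=(1-x^{p-1})^m.$$
Hence the Chern class $c_{(p-1)m}(\CC\Omega)$, which is defined on $A$,
restricts to $(-1)^mx^{(p-1)m}$.
\end{proof}

The degree in Lemma \ref{chern} depends on $\Omega$, whereas Theorem \ref{main}
concerns one degree at a time. An element of $\rst_G(v)$ may fix very many
layers of $T_v$, so it is not enough to take a layer for $\Omega$. The
following lemma gives sets of bounded size.

\begin{lem}\label{descent}
Let $G$, $c$, $d$ be as in Theorem {\rm\ref{uniform}}, and suppose that
$\rst_G(v)$ has an element of prime order $p$. Then there are a vertex $w$ of
$T_v$, an action of $G^w$ on a set of size at most $cd$, and an element of
order $p$ in $\rst_G(w)$ that acts non-trivially on this set.
\end{lem}

\begin{proof}
Let $w$ be any vertex. For each child $u$ of $w$, let $J_u$ be the subgroup of
$G^w$ consisting of the elements that fix $u$ and induce on $T_u$ an element of
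$\rst_G(u)$. The stabilizer of $u$ in $G^w$ has index at most $d$ and induces
$G^u$ on $T_u$; hence $|G^w:J_u|\leq cd$. Since $G$ is transitive on the
layers, $G^w$ is transitive on the children of $w$, and the subgroups $J_u$
form a conjugacy class in $G^w$. Let $\Omega_w$ be the set of cosets of one of
them. The kernel of the action of $G^w$ on $\Omega_w$ is
$$\bigcap_u J_u=\prod_u\rst_G(u),$$
where $u$ runs through the children of $w$.

Now let $g\in\rst_G(v)$ have order $p$, and choose a vertex $a$ moved by $g$.
If $g$ acts non-trivially on $\Omega_v$ we take $w=v$. Otherwise $g$ is a
product of elements of the groups $\rst_G(u)$, with $u$ a child of $v$. One of
these children $u$ has $a\in T_u$, and the corresponding factor $g_u$ moves $a$
and so has order $p$. We replace $v$, $g$ by $u$, $g_u$ and repeat the
argument. Each step brings us nearer to $a$. An element that moves a child of
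$w$ acts non-trivially on $\Omega_w$, so the process stops at the latest when
we reach the parent of $a$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{uniform}}]
Suppose that $G$ is not virtually torsion-free, and let $k\geq0$. The subgroup
$\rst_G(k)$ has finite index, and so it has an element of prime order;
therefore so does $\rst_G(v)$ for some $v\in L_k$. By Lemmas \ref{chern} and
\ref{descent}, some vertex of $T_v$ is visible for $G$ over a field $\FF_p$ in
degree $n=2(p-1)m$, where $m\geq1$ and $pm\leq cd$.

There are only finitely many possibilities for $p$ and $m$, and $k$ was
arbitrary. Consequently there are a prime $p$ and an even integer $n<2cd$ such
that infinitely many vertices are visible in degree $n$ over $\FF_p$. By
Theorem \ref{main}, the space $\HH^{2n}(G,\FF_p)$ is infinite-dimensional.
Since $2n<4cd$, the group $G$ does not have type $\FP_{4cd}$.
\end{proof}

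For self-similar groups we can dispense with finiteness of the index, and the
obstruction persists in all larger groups of automorphisms.

\begin{cor}\label{over}
Let $G$ be weakly regular branch over $K$, and suppose that $K$ has an element
of prime order $p$. Then there is an integer $N$ such that
$\HH^N(\Gamma,\FF_p)$ is infinite for every group $\Gamma$ with
$G\leq\Gamma\leq\Aut(T)$. In particular, no such group $\Gamma$ has type
$\FP_\infty$.
\end{cor}

\begin{proof}
Let $g\in K$ have order $p$, and choose a layer $L_j$ on which $g$ has $m\geq1$
orbits of length $p$. For each vertex $v$, the group $\Gamma^v$ acts on the
$j$th layer of $T_v$, and the element $v*g$ of $\rst_\Gamma(v)$ has $m$ orbits
of length $p$ there. By Lemma \ref{chern}, every vertex is visible for $\Gamma$
in degree $2(p-1)m$ over $\FF_p$. Since $\Gamma$ is transitive on the layers,
Theorem \ref{main} gives the result, with $N=4(p-1)m$.
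\end{proof}

The first Grigorchuk group and the Gupta--Sidki groups are periodic regular
branch groups (see \cite{handbook}), and so Corollary \ref{over} applies to
them.

\section{Further applications}\label{rational}

With rational coefficients, the passage from $\rst_H(v)$ to $H^v$ loses no
invariant classes. This makes visible vertices easy to find.

\begin{lem}\label{least}
Let $G$ be a branch group, and suppose that $n$ is the least positive integer
for which some subgroup of finite index in $G$ has non-zero rational cohomology
in degree $n$. Let $H$ be such a subgroup. Then every layer contains a vertex
that is visible for $H$ in degree $n$ over $\QQ$.
\end{lem}

\begin{proof}
Fix $k$. For $v\in L_k$ put $R_v=\rst_H(v)=H\cap\rst_G(v)$, and let
$R=\prod_{v\in L_k}R_v$. Each $R_v$ has finite index in $\rst_G(v)$, so that
$R$ has finite index in $G$. The group $R$ lies in $H_v$ and induces $R_v$ on
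$T_v$; hence $R_v$ has finite index in $H^v$.

By the choice of $n$ we have $\HH_j(R,\QQ)=0$ for $0<j<n$, and the same is true
of each direct factor $R_v$. The K\"unneth formula now gives
$$\HH_n(R,\QQ)=\bigoplus_{v\in L_k}\HH_n(R_v,\QQ).$$
Let $y$ be a non-zero class in $\HH^n(H,\QQ)$. Restriction to a subgroup of
finite index is injective over $\QQ$, so that $y|_R\neq0$, and therefore
$y|_{R_v}\neq0$ for some $v\in L_k$. This class is invariant under conjugation
by $H_v$, which acts on $R_v$ through $H^v$. Since $R_v$ is a normal subgroup
of finite index in $H^v$, every $H^v$-invariant class in $\HH^n(R_v,\QQ)$ is
the restriction of a class on $H^v$ (see \cite[Chapter III, \S10]{brown}). Thus
$v$ is visible.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{odd}}]
Suppose that the first assertion is false. Choose $j\geq1$ as small as possible
such that $\HH^j(H,\QQ)\neq0$ for some subgroup $H$ of finite index; thus
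$j\leq n$. By Lemma \ref{least} and case (ii) of Theorem \ref{main}, the space
$\HH^{2j}(H,\QQ)$ is infinite-dimensional. But $H$ has type $\FP_{2n}$, and
this is a contradiction.

Now suppose that $G$ is finitely presented. Taking $n=1$, we see that no
subgroup of finite index maps onto $\ZZ$. By a theorem of Grigorchuk
\cite[Theorem 4]{justinf}, each non-trivial normal subgroup of a branch group
contains the derived group of $\rst_G(k)$ for some $k$. Every proper quotient
of $G$ is therefore finitely generated and virtually abelian, and so it is
finite.
\end{proof}

Using case (i) of Theorem \ref{main} instead, we obtain a statement with no
hypothesis on the layers: {\em if $G$ is any branch group of type $\FP_\infty$,
then either all subgroups of finite index are rationally acyclic, or the least
positive degree in which one of them has non-zero rational cohomology is odd.}

We return to regular branch groups. An element of order $p$ in $K$ gives rise
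to a non-nilpotent class in $\HH^*(K,\FF_p)$. The next result excludes all such
classes, whether or not they come from torsion. The use of the norm in its
proof is due to Evens.

\begin{cor}\label{nil}
Let $G$ be regular branch over a subgroup $K$ of index $m$, and suppose that
$G$ has type $\FP_\infty$. Then for each prime $p$, every class
$y\in\HH^*(K,\FF_p)$ of positive even degree satisfies $y^m=0$.
\end{cor}

\begin{proof}
For each $v$ we have $K\leq\rst_G(v)\leq G^v\leq G$. Hence if a class on $G$ of
positive even degree had non-zero restriction to $K$, then every vertex would
be visible in that degree, contrary to Theorem \ref{main}. Let $y_1,\dots,y_m$
be the conjugates of $y$ under a transversal to $K$ in $G$, with $y_1=y$. By
(2), the class $N_K^G(1+y)$ restricts to $\prod_i(1+y_i)$ on $K$. It follows
that all elementary symmetric functions of positive degree in $y_1,\dots,y_m$
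vanish. Therefore $\prod_i(t-y_i)=t^m$ for an indeterminate $t$, and we put
$t=y$.
\end{proof}

Finally, suppose that $G$ is regular branch over $K$ on the $d$-ary tree. The
subgroups $v*K$ with $v\in L_1$ generate a normal subgroup of $K$ isomorphic to
$K^d$. It has finite index, and it is proper, since otherwise $K$ would fix
every layer. When the index is a prime power, a classifying space with finite
skeleta would have to grow rapidly.

\begin{cor}\label{cells}
Let $G$ be regular branch over $K$, and suppose that $|K:K^d|$ is a power of a
prime $p$. If $G$ has a classifying space with a finite number $r_n$ of cells
in each dimension $n$, then $\limsup r_n^{1/n}>1$.
\end{cor}

\begin{proof}
Suppose not. Put $b_n=\dim\HH_n(K,\FF_p)$. Then $b_n\leq|G:K|\,r_n$, and so the
series $P(t)=\sum b_nt^n$ converges for $0<t<1$. Let $Q=K/K^d$. Since $Q$ is a
$p$-group, the $K$-module $\FF_pQ$ has a composition series with $|Q|$ trivial
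factors, and Shapiro's lemma gives
$$\dim\HH_n(K^d,\FF_p)\leq|Q|\,b_n\quad\hbox{for all }n.\eqno(5)$$
By the K\"unneth formula, $P(t)^d\leq|Q|\,P(t)$ for $0<t<1$. Thus $P(t)$ is
bounded on this interval, and only finitely many $b_n$ are non-zero. Let $h$ be
the largest integer with $b_h\neq0$. We have $h\geq1$, because $K$ maps onto
the non-trivial $p$-group $Q$. Then $\HH_{dh}(K^d,\FF_p)\neq0$ while
$b_{dh}=0$, and this contradicts (5).
\end{proof}

\end{document}
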